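# Infinitely generated kernels of geometric representations of Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Artin group of a tree acts by Dehn twists on the surface obtained by plumbing annuli along the tree. The minimal trees for which this action is not faithful are $E_6$ and the $\tilde D_n$. We prove that in all these cases the kernel is not finitely generated. For $E_6$, and also for $E_7$, the kernel maps onto a free group of infinite rank. It follows that the strata $\mathcal H^{\rm odd}(4)$ and $\mathcal H(3,1)$ have infinite first Betti number over Teichmüller space. For $\tilde D_n$ the kernel is itself free of infinite rank, and the Artin group is virtually poly-free.

## 1 Introduction

For a compact oriented surface $F$, we write $\mathcal M(F)$ for the group of isotopy classes of orientation-preserving homeomorphisms equal to the identity on $\partial F$. The surface of genus $g$ with $r$ boundary components is $F_{g,r}$.

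Let $\Gamma$ be a finite tree with vertices $x_1,\dots,x_l$. The *Artin group* $A(\Gamma)$ is generated by the $x_i$, with the relations

- $x_ix_jx_i=x_jx_ix_j$ if $x_i$ and $x_j$ are adjacent;
- $x_ix_j=x_jx_i$ otherwise.

Take circles $c_1,\dots,c_l$ on an oriented surface such that $c_i$ and $c_j$ cross once if $x_i$ and $x_j$ are adjacent, and are disjoint otherwise. Let $F(\Gamma)$ be a regular neighbourhood of their union. For the trees considered below it is unique up to a symmetry of $\Gamma$. The *Perron–Vannier representation*
$$\rho:A(\Gamma)\to\mathcal M(F(\Gamma))$$
sends $x_i$ to the Dehn twist along $c_i$. We denote its kernel by $K(\Gamma)$.

Perron and Vannier [PV] proved that $K(\Gamma)$ is trivial in types $A_l$ and $D_l$. Labruère [La] and Wajnryb [Wa] proved that it is non-trivial for every other tree. Such a tree contains $\tilde D_n$ or $E_6$, and these are the two basic cases. The relations in the presentations of mapping class groups by Labruère and Paris [LP] include elements of such kernels.

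These kernels also arise in algebraic geometry. By Looijenga and Mondello [LM], the groups $A(E_6)$ and $A(E_7)$ modulo their centers are the orbifold fundamental groups of the projectivized strata $\mathbb P\mathcal H^{\rm odd}(4)$ and $\mathbb P\mathcal H(3,1)$ of abelian differentials, and $\rho$ induces their monodromy. Giannini [Gi] showed that $K(E_6)$ and $K(E_7)$ contain a free group of rank two. To our knowledge, it was not known whether they are finitely generated.

We show that $K(E_6)$ and $K(E_7)$ map onto a free group of infinite rank (Theorem 3.1). We also show that $K(\tilde D_n)$ is free of infinite rank, and that $A(\tilde D_n)$ is virtually poly-free (Theorem 3.2). The last statement answers, for this family, a question of Bestvina [Be]. The family $\tilde B_n$ was treated by Li and Roushon [LR].

We do not decide whether $K(E_8)$ is finitely generated. Nor do we settle the larger question, recalled in [JS], of whether $A(E_6)$ embeds in a mapping class group by some other homomorphism.

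Both proofs record how a loop of curves winds around a locus where an involution appears. In genus three this is the hyperelliptic locus, whose complement in Teichmüller space has free fundamental group by a theorem of Harris [Ha]. To see that the winding is non-trivial we use cyclic covers of the plane. This idea is due to Carlson and Toledo [CT], and Salter [Sa] applied it to Wajnryb's element of $K(E_6)$.

In Subsection 2.1 we construct an element of $K(E_6)$, and in Subsection 2.2 we detect it with complex reflections. Together these give a short proof of Wajnryb's theorem. Subsection 2.3 contains two freeness results. The theorems are stated in Section 3 and proved in Subsections 3.1 and 3.2.

## 2 Preliminaries

### 2.1 A braid relation on the surface of type $E_6$

We number the vertices of $E_6$ so that $x_1,\dots,x_5$ is a path and $x_6$ is adjacent to $x_3$. Set
$$\beta=x_4x_5x_3x_4x_6x_3,\qquad z=(x_2x_3x_6)^4,$$
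and, for $\varepsilon=\pm1$,
$$b_\varepsilon=z^{\varepsilon}\beta\,x_2\,\beta^{-1}z^{-\varepsilon},\qquad k_\varepsilon=(x_1b_\varepsilon x_1)(b_\varepsilon x_1b_\varepsilon)^{-1}.$$

**Lemma 2.1** *One of the elements $k_1,k_{-1}$ belongs to $K(E_6)$.*

**Proof** It suffices to show that, for some $\varepsilon$, the circle $\rho(z^\varepsilon\beta)(c_2)$ is isotopic to a circle which crosses $c_1$ once.

Let $F'$ be a regular neighbourhood of $c_2\cup\dots\cup c_6$. It has genus two and two boundary components. One of them, $\delta$, bounds a pair of pants with $c_2$ and $c_6$. Since $F(E_6)$ has connected boundary, the arc $e=c_1\cap F'$ joins $\delta$ to the other component. We collapse $\delta$ to a marked point $P$. This does not change the isotopy classes of circles.

Let $c$ be a circle disjoint from $e$, and let $\alpha$ be an embedded arc from $P$ to $c$ with interior disjoint from $c\cup e$. Denote by $c[\alpha]$ the boundary component of a neighbourhood of $c\cup\alpha$ which goes around $P$. It crosses $e$ once. We have $c_2=c_6[\alpha]$ for such an arc $\alpha$, disjoint from $c_3,c_4,c_5$.

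Cutting $F'$ along $e$ gives a neighbourhood of the chain $c_6,c_3,c_4,c_5$. We view it as the double cover of a disk branched at five aligned points. The four circles lie over consecutive segments, and $\alpha$ lies over a straight arc from the boundary to the first point.

The braid $\beta$ moves the first two points past the last three. So $\rho(\beta)$ sends $c_6,c_4,c_5$ to $c_5,c_6,c_3$. It sends $\alpha$ to an arc $\alpha'$ whose projection passes on one side of the first three points and ends at the fourth. This arc is disjoint from $c_3\cup c_6$, and may be drawn so as to meet $\alpha\cup e$ only at $P$. Thus $\rho(\beta)(c_2)=c_5[\alpha']$.

Let $N$ be a regular neighbourhood of $c_3\cup c_6\cup\alpha$, and let $y=\partial N$. By the chain relation [LP, Proposition 2.12], $\rho(z)$ is the product of the twists along $\delta$ and $y$. So it acts on circles of $F'$ as the twist $T_y$.

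The circle $y$ is disjoint from $c_5$. Each of $e$ and $\alpha'$ meets $N$ in a single arc from $P$ to $y$, and these two arcs cut a triangle off $N$. Choose $\varepsilon$ so that $T_y^\varepsilon(\alpha')$, followed from $P$, turns into this triangle. Its only crossing with $e$ is then a vertex of an empty bigon whose other vertex is $P$.

Pushing across this bigon gives an embedded arc $\alpha''$ which meets $e$ only at $P$. Hence $\rho(z^\varepsilon\beta)(c_2)=c_5[\alpha'']$ crosses $e$, and therefore $c_1$, exactly once. $\square$

### 2.2 Reflections of order four

Let $H$ be a complex vector space with a Hermitian form $\langle\ ,\ \rangle$, linear in the first variable, and fix $r=e^{\pm i\pi/4}$. For a vector $v$ with $\langle v,v\rangle=r+r^{-1}=\sqrt2$, set
$$R_v(w)=w-r\langle w,v\rangle v.$$
This is the unitary reflection along $v$ with eigenvalue $-r^2=\mp i$. Two distinct such reflections commute only if their vectors are orthogonal. Moreover,
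$$R_vR_w(v)=r^2\big(|\langle v,w\rangle|^2-1\big)v-r\langle v,w\rangle w .$$
The relation $R_vR_wR_v=R_wR_vR_w$ says that this vector is proportional to $w$. So it forces $|\langle v,w\rangle|^2=1$, unless $R_v=R_w$, in which case $|\langle v,w\rangle|^2=2$.

**Lemma 2.2** *Assume that $\dim H\ge3$ and that $A(E_6)$ acts on $H$ with $x_i$ acting as $R_{v_i}$. Assume that adjacent vertices give distinct reflections. Then neither $k_1$ nor $k_{-1}$ acts as a scalar.*

**Proof** Given two non-adjacent vertices of $E_6$, some third vertex is adjacent to exactly one of them. Two elements which commute and satisfy the braid relation are equal. Hence the six reflections are distinct.

So $\langle v_i,v_j\rangle$ is zero for non-adjacent vertices, and has modulus one for adjacent vertices. As $E_6$ is a tree, we can multiply the $v_i$ by unit scalars to get $\langle v_i,v_j\rangle=-1$ on every edge.

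The action on linear combinations of the $v_i$ is now given by Laurent polynomials in $r$. We may thus compute with $r$ as an indeterminate, in the Burau representation, and specialize afterwards. Applying the six letters of $\beta$ in turn gives
$$w:=\beta v_2=v_2+(r+r^3)v_3+(r^2+r^4)v_4+r^3v_5+r^2v_6,$$
and therefore
$$\langle w,v_2\rangle=r^{-1}-r^3,\qquad \langle w,v_3\rangle=\langle w,v_6\rangle=0 .$$

The full twist $z$ acts as $r^8$ on the span of $v_2,v_3,v_6$, and trivially on its orthogonal. So $z^\varepsilon w=w+(r^{8\varepsilon}-1)w'$, where $w'$ is the orthogonal projection of $w$ on this span. Inverting the Gram matrix of $v_2,v_3,v_6$, we find that the coefficient of $v_2$ in $w'$ is
$$(r^{-1}-r^3)\,\frac{r^3-r^{-3}}{r^4-r^{-4}}.$$
With $q=r^2$, this yields
$$\begin{aligned}-\langle zw,v_1\rangle&=1+(q^3-1)(1-q^2),\\ -\langle z^{-1}w,v_1\rangle&=1-q^{-4}(q^3-1)(1-q^2).\end{aligned}$$

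At $q=\pm i$ the squared moduli of these numbers are $5$ and $13$. Since $b_\varepsilon$ acts as the reflection along $z^\varepsilon w$, the element $k_\varepsilon$ acts non-trivially. It fixes every vector orthogonal to $v_1$ and $z^\varepsilon w$, so it is not a scalar. $\square$

### 2.3 Complements with free fundamental group

Let $\mathcal T$ be the Teichmüller space of $F_{3,0}$, and let $\mathcal Y\subset\mathcal T$ be the hyperelliptic locus. It is a closed submanifold of real codimension two. Its components are the fixed sets of the hyperelliptic involutions of $\mathcal M(F_{3,0})$.

**Theorem 2.3** (Harris [Ha]) *The group $\pi_1(\mathcal T\setminus\mathcal Y)$ is free. It has a basis made of one meridian for each component of $\mathcal Y$.*

As we need the statement on the basis, we recall the reason. The total length $\lambda$ of a filling system of curves is a proper function on $\mathcal T$. By Wolpert [Wo], its Weil–Petersson Hessian is positive definite, and any two points are joined by a unique geodesic. So $\lambda$, and its restriction to each component of $\mathcal Y$, has a single critical point, which is a non-degenerate minimum. By Morse theory, the homotopy type of $\{\lambda\le c\}\setminus\mathcal Y$ changes only when a new component is reached. One then adds a $1$-cell, which closes up to a meridian of this component.

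We also need a version of this argument in a singular space. It is in the spirit of Gromov's work on groups generated by rotations [Gr].

**Proposition 2.4** *Let $E$ be a complete CAT(0) space, and let $(A_i)$ be a family of disjoint closed convex subsets satisfying the following.*

(a) *For every bounded set there is $\epsilon>0$ such that two of its points lying in distinct $A_i$ are at distance at least $\epsilon$.*

(b) *If $a\in A_i$ and $x\notin A_i$, then the segment $[a,x]$ meets $A_i$ only at $a$.*

(c) *Near each point of a dense subset of $A_i$, the space $E$ is a Riemannian manifold and $A_i$ is a totally geodesic submanifold of codimension two.*

*Then $\pi_1(E\setminus\bigcup A_i)$ is free.*

**Proof** Let $U$ be an open convex set which meets $A_i$. By (b), we can retract $U\setminus A_i$ radially into a small ball centered at a point of $U\cap A_i$ given by (c). Hence

$(*)$ $\quad U\setminus A_i$ has the homotopy type of a circle, and its inclusion in $E\setminus A_i$ is a homotopy equivalence.

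In particular, removing any subfamily of the $A_i$ from a ball leaves it connected.

Fix a point $o$ outside the $A_i$, and let $B_s$ be the open ball of radius $s$ about $o$. Choose $r_0>0$ so that $B_{r_0}$ meets no $A_i$. Let $a_i$ be the point of $A_i$ nearest to $o$, and let $d_i=d(o,a_i)$. Write $G_s=\pi_1(B_s\setminus\bigcup A_i,o)$.

Fix $R\ge r_0$. Let $\epsilon\le1$ be given by (a) for $B_{R+2}$, and set $\eta=\epsilon/10$. Choose $\delta>0$ such that
$$4\delta<\eta,\qquad 3\delta<r_0,\qquad 16\,\delta(R+1)<\eta^2 .$$
We claim that, for $r_0\le r\le R$, the map $G_r\to G_{r+\delta}$ is the inclusion of a free factor with a free complement. Since $G_{r_0}$ is trivial, the proposition follows by passing to the direct limit.

Call $A_i$ *deep* if $d_i<r-\delta$, and let $D$ be the union of the deep sets.

**Assertion 1** *The inclusion $B_r\setminus D\to B_{r+\delta}\setminus D$ is a homotopy equivalence.*

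Define a continuous map $c:B_{r+\delta}\to B_{r-\delta}$ as follows. It equals $a_i$ within distance $\eta$ of a deep $A_i$, and it equals $o$ at distance at least $2\eta$ from $D$. In between, it interpolates along $[a_i,o]$.

Let $h_s(x)$ be the point of $[x,c(x)]$ at a fraction $s$ of the way from $x$, for $0\le s\le s_0=\eta/(4R+4)$. This homotopy moves points by less than $\eta$. By (b), it therefore preserves the complement of $D$. Convexity of the distance gives
$$d(o,h_s(x))-(r-\delta)\le(1-s)\big(d(o,x)-(r-\delta)\big).$$
So $h_s$ preserves both balls, and an iterate of $h_{s_0}$ sends the larger into the smaller. This proves Assertion 1.

Now let $s\in\{r,r+\delta\}$, and let $J_s$ be the set of indices $j$ with $r-\delta\le d_j<s$.

**Assertion 2** *The group $G_s$ is the free product of $\pi_1(B_s\setminus D)$ and of the infinite cyclic groups $\pi_1(B_s\setminus A_j)$, $j\in J_s$.*

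Let $j\in J_s$ and $x\in A_j\cap B_s$. The midpoint of $[x,a_j]$ is at distance at least $s-2\delta$ from $o$. The CAT(0) inequality gives $d(x,a_j)^2\le16\,\delta s<\eta^2$.

Let $S_j$ be the set of $x\in B_s$ such that $[o,x]$ meets $A_j$. It is closed in $B_s$. Let $\pi$ be the radial retraction onto the closed ball of radius $r-2\delta$, and set
$$V_j=\{x\in B_s\ ;\ d(\pi(x),a_j)<3\eta\}.$$
Then $V_j$ contains $S_j$ and lies within $4\eta$ of $a_j$. So the $V_j$ are pairwise disjoint, and $V_j$ meets no $A_i$ with $i\ne j$.

Both $V_j$ and $V_j\setminus S_j$ retract radially onto a non-empty intersection of two balls, so they are contractible. The set $B_s\setminus S_j$ is star-shaped. By $(*)$ and van Kampen's theorem, $V_j\setminus A_j$ is connected and
$$\pi_1(V_j\setminus A_j)\cong\pi_1(B_s\setminus A_j)\cong\mathbb Z.$$

Put $O=B_s\setminus(D\cup\bigcup S_j)$. We have the open covers
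$$B_s\setminus D=O\cup\bigcup_j V_j,\qquad B_s\setminus\bigcup_i A_i=O\cup\bigcup_j(V_j\setminus A_j).$$
In both, the overlaps are the contractible sets $V_j\setminus S_j$. The first cover gives $\pi_1(O)\cong\pi_1(B_s\setminus D)$, and the second then proves Assertion 2.

The sets $O$ and $V_j$ defined for $s=r$ are contained in those defined for $s=r+\delta$. So $G_r\to G_{r+\delta}$ sends each factor to the corresponding factor, isomorphically by Assertion 1 and $(*)$. The remaining factors of $G_{r+\delta}$ are infinite cyclic. $\square$

## 3 The kernels

The surfaces $F(E_6)$ and $F(E_7)$ have genus three. Gluing disks along their boundary gives a homomorphism $\bar\rho:A(\Gamma)\to\mathcal M(F_{3,0})$.

**Theorem 3.1** *Let $\Gamma$ be $E_6$ or $E_7$. Let $N$ be a normal subgroup of $A(\Gamma)$ with $K(\Gamma)\subset N\subset\ker\bar\rho$. Then $N$ maps onto a free group of infinite rank. In particular, $K(\Gamma)$ is not finitely generated.*

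Take for $N$ the kernel of the action on the closed surface in which the glued disks are replaced by marked points. By [LM], the quotient of $N$ by the cyclic center of $A(\Gamma)$ is the fundamental group of a component of $\mathbb P\mathcal H^{\rm odd}(4)$, or of $\mathbb P\mathcal H(3,1)$, over Teichmüller space. So these components have infinite first Betti number.

One can also take for $N$ the kernel of the epimorphism $A(E_7)\to\mathcal M(F_{3,1})$ of Matsumoto's presentation [LP, Theorem 2.13]. This kernel is the normal closure of two elements, but it is not finitely generated.

A group is *poly-free* if it has a finite subnormal series whose quotients are free groups, of any rank.

**Theorem 3.2** *Let $n\ge4$.*

(i) *The group $K(\tilde D_n)$ is free of infinite rank.*

(ii) *The group $A(\tilde D_n)$ has a poly-free subgroup of finite index.*

### 3.1 Proof of Theorem 3.1

Consider the versal deformations
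$$\begin{aligned}E_6:&\quad y^3+x^4+t_1x^2y+t_2xy+t_3x^2+t_4y+t_5x+t_6,\\ E_7:&\quad y^3+x^3y+t_1x^4+t_2x^3+t_3x^2+t_4xy+t_5y+t_6x+t_7.\end{aligned}$$
The set of parameters for which the affine curve is smooth has fundamental group $A(\Gamma)$ [Br]. The standard generators are meridians of the discriminant, two adjacent generators are those of a cusp, and the geometric monodromy is $\rho$ (see [PV], [LM]).

The projective closures of these curves are quartics which are smooth at infinity. Let $\mathcal U$ be the space of non-singular ternary quartic forms. We obtain a homomorphism $A(\Gamma)\to\pi_1(\mathcal U)$, whose composition with the monodromy $\pi_1(\mathcal U)\to\mathcal M(F_{3,0})$ is $\bar\rho$.

Let $\tilde{\mathcal U}$ be the covering of $\mathcal U$ obtained by marking the curves. Smooth plane quartics are the canonical models of the non-hyperelliptic curves of genus three. So $\tilde{\mathcal U}\to\mathcal T\setminus\mathcal Y$ is a bundle with fibre $GL_3(\mathbb C)/\mu_4$. Elements of $\ker\bar\rho$ lift to loops in $\tilde{\mathcal U}$, and this defines a homomorphism
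$$\varphi:\ker\bar\rho\to\Phi:=\pi_1(\mathcal T\setminus\mathcal Y).$$
By Theorem 2.3, the group $\varphi(N)$ is free. We have to show that it is not finitely generated.

**Assertion 1** *The group $\varphi(N)$ is non-trivial.*

For $f\in\mathcal U$, let $X_f$ be the quartic surface $w^4=f$. Let $H$ be the $i$-eigenspace of the deck transformation $w\mapsto iw$ on $H^2(X_f,\mathbb C)$. It has dimension $7$, and $\pi_1(\mathcal U)$ acts on it preserving the Hermitian intersection form. We use the following facts from [CT] and [Ko], which follow from the Sebastiani–Thom theorem.

- A meridian of the discriminant acts on $H$ as a unitary reflection of order four. Indeed, a node of the curve gives the $A_3$ singularity $x^2+y^2+w^4$ of the surface, whose definite vanishing lattice contributes a line to $H$.
- The two meridians of a cusp act as distinct reflections. Indeed, a cusp gives the $E_6$ singularity $x^2+y^3+w^4$, whose definite vanishing lattice contributes a plane, spanned by the two lines.

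The generators $x_i$ are conjugate, so their reflections have the same eigenvalue. After changing the sign of the form if necessary, Lemma 2.2 applies to the subgroup $A(E_6)\subset A(\Gamma)$. With Lemma 2.1, it provides an element $k\in K(E_6)\subset K(\Gamma)\subset N$ which does not act on $H$ as a scalar.

Suppose that $\varphi(k)=1$. Then $k$ is represented in $\mathcal U$ by a loop $f\circ g_s$, where $g_s$ is a path in $GL_3(\mathbb C)$ from the identity to an element of $\mu_4$. This path trivializes the family of surfaces, and shows that the monodromy is a power of the deck transformation. So $k$ acts on $H$ as a scalar, a contradiction.

**Assertion 2** *If $\varphi(N)$ is finitely generated, then $\bar\rho(A(\Gamma))$ preserves a finite non-empty set of components of $\mathcal Y$.*

Say that a set $S$ of components *detects* $\varphi(N)$ if this group has non-trivial image in the quotient of $\Phi$ by the meridians of the components not in $S$. Since $N$ is normal, $\bar\rho(A(\Gamma))$ permutes the detecting sets.

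Suppose that $\varphi(N)$ is finitely generated. Then it lies in the subgroup generated by the part of the basis of Theorem 2.3 indexed by some finite set $S_0$. A set $S$ detects $\varphi(N)$ if and only if $S\cap S_0$ does. By Assertion 1 the set $S_0$ detects it, while the empty set does not. Hence the union of the minimal detecting sets is finite, non-empty and invariant. This proves Assertion 2.

It remains to exclude such an invariant set. If it exists, some hyperelliptic involution $\iota$ commutes with a non-trivial power of each $\bar\rho(x_i)$. So $\iota$ preserves the isotopy class of each $c_i$.

Choose a hyperbolic metric for which $\iota$ is an isometry, and replace the $c_i$ by geodesics. The geodesics $c_2,c_4,c_6$ are distinguished by their intersection numbers with $c_1$ and $c_5$, so they are pairwise disjoint. Each crosses $c_3$ in one point, which is fixed by $\iota$. An isometry of a circle with three fixed points is the identity, so $\iota$ fixes $c_3$ pointwise. This is impossible, since the fixed points of $\iota$ are isolated. $\square$

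### 3.2 Proof of Theorem 3.2

Let $\mathcal P$ be the space of monic complex polynomials of degree $n$ with simple roots. It is aspherical, and its fundamental group is the braid group on $n$ strands. For $p\in\mathcal P$, let $C_p$ be the affine curve $y^2=p(x)$, and let $\iota(x,y)=(x,-y)$. Consider the bundles over $\mathcal P$
$$\begin{aligned}Y&=\{(p,P,Q)\ ;\ P,Q\in C_p,\ Q\ne P\},\\ X&=\{(p,P,Q)\in Y\ ;\ Q\ne\iota P\}.\end{aligned}$$
We fix a base curve $C$, and write $X_C\subset Y_C$ for the fibres. The main step is the following.

**Proposition 3.3** *The kernel $L$ of $\pi_1(X_C)\to\pi_1(Y_C)$ is free.*

**Proof** Write $C=\mathbb H^2/G_0$, and let $G\supset G_0$ be the group of all lifts of $1$ and $\iota$. For $g\in G$, let $\Pi_g\subset\mathbb H^2\times\mathbb H^2$ be the graph of $g$. These totally geodesic planes form a locally finite family. Call $\Pi_g$ *even* if $g\in G_0$, and *odd* otherwise.

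Two distinct planes $\Pi_g$ and $\Pi_h$ meet only if $h^{-1}g$ is a half-turn. They then have opposite parities, and they meet orthogonally in one point. The complement $Z_0$ of the even planes covers $Y_C$, and the complement of all the planes covers $X_C$. So $L$ is the fundamental group of the universal cover $\tilde Z_0$ minus the preimage of the odd planes.

Let $E$ be the metric completion of $\tilde Z_0$. We use a theorem of Allcock [Al1]: if one removes from a complete, simply connected, non-positively curved manifold a locally finite family of disjoint complete totally geodesic submanifolds of codimension two, then the completed universal cover of the complement is CAT(0). Thus $E$ is CAT(0).

Let $(A_i)$ be the components of the preimage in $E$ of the odd planes. A branch point of $E$ outside the $A_i$ has arbitrarily small contractible neighbourhoods which remain contractible when the branch locus is removed. Adding these points does not change the fundamental group, so $L=\pi_1(E\setminus\bigcup A_i)$. We now check the hypotheses of Proposition 2.4.

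Near a crossing point, an odd plane is a normal disk to an even plane. Its preimage near a corresponding point of $E$ is a single cone of infinite angle. So $A_i$ minus its branch points is connected and dense in $A_i$, which gives (c).

A bounded subset of $E$ projects into a compact set. Cover this set by finitely many small balls, each of which either meets at most one plane, or is centered at a crossing and meets only the two planes through it. Each component of the preimage of such a ball meets at most one $A_i$. A Lebesgue number of this cover gives (a).

An odd plane $\Pi_h$ is the fixed set of the isometry $(u,u')\mapsto(h^{-1}u',hu)$, which permutes the even planes. If $A_i$ lies over $\Pi_h$, this isometry has a lift to $E$ which fixes $A_i$ pointwise. The fixed set of this lift is convex and lies over $\Pi_h$, so it equals $A_i$. Thus $A_i$ is closed and convex.

Finally, consider a geodesic with a non-trivial initial segment in $A_i$. It cannot leave $A_i$ at a smooth point. At a branch point it arrives orthogonally to the branch locus. If it left at an angle less than $\pi/2$ with some direction of the branch locus, then its two halves would make an angle less than $\pi$, which is impossible. So it leaves orthogonally, and it remains in $A_i$. Together with convexity, this gives (b). $\square$

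We now relate $X$ to the Artin group. Compare Allcock's description of $A(\tilde D_n)$ by orbifold braids [Al2]. Set
$$M=\{(p,a,b)\in\mathcal P\times\mathbb C^2\ ;\ a^2=p(2),\ b^2=p(-2)\}.$$
We view $M$ as a subspace of $X$ by taking $P=(2,a)$ and $Q=(-2,b)$.

**Lemma 3.4** *We have $\pi_1(M)\cong A(\tilde D_n)$, and this group injects into $\pi_1(X)$. Its monodromy on the marked surface $(C,P,Q)$ factors through $\rho$.*

**Proof** The Coxeter group $W$ of type $\tilde D_n$ acts on $\mathbb C^n$ by permutations, even sign changes, and integer translations with even sum. Its mirrors are the hyperplanes $\xi_j\pm\xi_k\in\mathbb Z$. By van der Lek [Le], $A(\tilde D_n)$ is the fundamental group of the quotient of their complement by $W$, and the standard generators are the meridians of the walls of an alcove.

Put $\lambda_j=2\cos2\pi\xi_j$, and
$$p(x)=\prod_j(x-\lambda_j),\qquad a=\prod_j2\sin\pi\xi_j,\qquad b=\prod_j2i\cos\pi\xi_j.$$
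This defines a $W$-invariant map onto $M$. The polynomial $p$ determines $\xi$ up to the group of all permutations, sign changes and integer translations. This group contains $W$ with index four, and the quotient acts by the four sign changes of $(a,b)$. When $a$ or $b$ vanishes, the corresponding sign change is induced by a reflection fixing $\xi$. So the quotient by $W$ is identified with $M$.

The map $(p,P,Q)\mapsto(x(P),x(Q))$ sends $X$ to the aspherical space of pairs of distinct points of $\mathbb C$. Affine changes of the variable $x$ show that it is a bundle, and its fibre is $M$. Hence $\pi_1(M)\to\pi_1(X)$ is injective.

Take a base point with $\frac12>\xi_1>\dots>\xi_n>0$, so that $-2<\lambda_1<\dots<\lambda_n<2$. The wall $\xi_j=\xi_{j+1}$ gives the Dehn twist along the circle $c_j$ lying over $[\lambda_j,\lambda_{j+1}]$.

To reach the wall $\xi_{n-1}=-\xi_n$, first move $\xi_n$ to $-\xi_n$. The root $\lambda_n$ goes to $2$ and comes back, and $P$ passes through the ramification point, crossing $c_{n-1}$ once. So this wall gives the twist along a circle $c'_{n-1}$ which bounds with $c_{n-1}$ an annulus containing $P$. In the same way, the wall $\xi_1+\xi_2=1$ gives a circle $c_1'$ parallel to $c_1$ across $Q$.

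These $n+1$ circles form a configuration of type $\tilde D_n$. The monodromy is therefore $\rho$ followed by the homomorphism induced by the inclusion of their neighbourhood. $\square$

**Proof of Theorem 3.2** We regard $A(\tilde D_n)$ as a subgroup of $\pi_1(X)$. Since $\mathcal P$ is aspherical, we have the exact sequence
$$1\to\pi_1(X_C)\to\pi_1(X)\to\pi_1(\mathcal P)\to1 .$$

Let $k\in K(\tilde D_n)$. By Lemma 3.4, its monodromy on $(C,P,Q)$ is trivial. Forgetting $P$ and $Q$, and using the faithfulness of $\rho$ in type $A_{n-1}$, we see that $k\in\pi_1(X_C)$. The surface braid group $\pi_1(Y_C)$ injects into the mapping class group of $(C,P,Q)$, by Birman's exact sequence [LP, (2.2)]. Hence $k\in L$. By Proposition 3.3, $K(\tilde D_n)$ is free. It is non-trivial by [La].

Suppose that it has finite rank. The parabolic subgroup $A(D_n)$ contains a copy of $\mathbb Z^n$, generated by the squares of the fundamental elements of an increasing chain of connected subgraphs. The representation $\rho$ is injective on $A(D_n)$, by [PV] and by the injectivity of $\mathcal M(F(D_n))\to\mathcal M(F(\tilde D_n))$ [PR].

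So $A(\tilde D_n)$ contains $K(\tilde D_n)\rtimes\mathbb Z^n$. As an extension of duality groups of dimensions $1$ and $n$, this group has cohomological dimension $n+1$ [Bi]. But $A(\tilde D_n)$ has a classifying space of dimension $n$ [PS]. This contradiction proves (i).

Finally, the preimage in $\pi_1(X)$ of the pure braid group has a series with quotients $L$, $\pi_1(Y_C)$ and the pure braid group. The first is free. The other two are poly-free, by the fibrations which forget one point. Subgroups of poly-free groups are poly-free, so intersecting with $A(\tilde D_n)$ proves (ii). $\square$
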